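\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\SN}{{\mathbb S}^{N-1}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\e}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\qed\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of {#1}.\enspace}}{\hfill\qed\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[A short proof of the asymptotics at collisions]{A short proof of
the asymptotics at collisions for Schr\"odinger equations with
many-particle and cylindrical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent A short proof is given of the theorem of Felli, Ferrero and
Terracini on the behavior near the origin of solutions to semilinear
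Schr\"odinger equations with cylindrical and many-particle inverse
square potentials, critical nonlinearities included. The Pohozaev
identity is deduced from local minimality, and the leading term is
isolated by a first order differential inequality for the energy. No
regularized problems, higher integrability estimates or blow-up
sequences are needed, and a power rate of convergence is obtained.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The aim of this paper is to prove in a simpler way the main theorem of
Felli, Ferrero and Terracini \cite{FFT}, which gives the order and the
profile of a solution to a Schr\"odinger equation at a point where
several inverse square singularities meet.

Let $3\leq k\leq N$. Denote by $\mathcal A_k$ the family of subsets of
$\{1,\dots,N\}$ with $k$ elements, and by $\mathcal B_k$ the family of
lexicographically ordered pairs $(J_1,J_2)$ of disjoint members of
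$\mathcal A_k$. For $x\in\R^N$ put $x_J=(x_i)_{i\in J}$. The
potentials under study are $|x|^{-2}a(x/|x|)$, where
\begin{equation}\label{eq:a}
a(\theta)=\sum_{J\in\mathcal A_k}\frac{\alpha_J}{|\theta_J|^2}
+\sum_{(J_1,J_2)\in\mathcal B_k}
\frac{\alpha_{J_1J_2}}{|\theta_{J_1}-\theta_{J_2}|^2},
\qquad \alpha_J,\alpha_{J_1J_2}\in\R .
\end{equation}
The first sum contains the cylindrical terms and the second the pair
interactions. Their singularities lie in the union $\widetilde\Sigma$
of the subspaces $\{x_J=0\}$ and $\{x_{J_1}=x_{J_2}\}$, each of
codimension $k$. We assume the positivity condition
\begin{equation}\label{eq:Lambda}
\Lambda(a):=\sup_{z\in C^\infty_c(\R^N)\setminus\{0\}}
\frac{\int_{\R^N}|x|^{-2}a(x/|x|)\,z^2\,dx}{\int_{\R^N}|\nabla z|^2\,dx}<1 .
\end{equation}
In a bounded open set $\Omega\subset\R^N$ with $0\in\Omega$, consider
\begin{equation}\label{eq:u}
-\Delta u-\frac{a(x/|x|)}{|x|^2}\,u=h(x)u+f(x,u).
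\end{equation}
A weak solution is a function $u\in H^1(\Omega)$ which satisfies
\eqref{eq:u} when tested against $H^1_0(\Omega)$. The hypotheses on $h$
and $f$ are those of \cite{FFT}. With $F(x,s)=\int_0^sf(x,t)\,dt$ and
$2^*=\frac{2N}{N-2}$, there are $C_h,C_f,\e>0$ such that, for a.e.\
$x\in\Omega$ and all $s\in\R$,
\begin{equation}\label{H}\tag{$\bf H$}
\left\{\begin{aligned}
&h\in W^{1,\infty}_{\rm loc}(\Omega\setminus\widetilde\Sigma),\\
&|h(x)|+|\nabla h(x)\cdot x|\leq C_h\Big(\sum_{J\in\mathcal A_k}|x_J|^{-2+\e}
+\sum_{(J_1,J_2)\in\mathcal B_k}|x_{J_1}-x_{J_2}|^{-2+\e}\Big),
\end{aligned}\right.
\end{equation}
\begin{equation}\label{F}\tag{$\bf F$}
\left\{\begin{aligned}
&f\in C^0(\Omega\times\R),\quad F\in C^1(\Omega\times\R),\quad
f(x,\cdot)\in C^1(\R),\\
&|f(x,s)s|+|f'_s(x,s)s^2|+|\nabla_xF(x,s)\cdot x|\leq C_f(s^2+|s|^{2^*}).
\end{aligned}\right.
\end{equation}
As $\Omega$ is bounded, we may take $\e\leq2$.

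The result is expressed through the eigenvalues
$\mu_1(a)\leq\mu_2(a)\leq\cdots$ of $L_a=-\Delta_{\SN}-a$ and through
the frequency function of Almgren \cite{almgren} and Garofalo and Lin
\cite{GL},
\begin{equation}\label{eq:N}
\mathcal N(r)=\frac{r\int_{B_r}\big(|\nabla u|^2-\frac{a(x/|x|)}{|x|^2}u^2
-hu^2-f(x,u)u\big)\,dx}{\int_{\partial B_r}u^2\,dS}.
\end{equation}

The proof in \cite[Sections 2--6]{FFT} extends a scheme developed in
\cite{FFT1} for isolated singularities. A Pohozaev identity is obtained
by regularizing $a$ and $h$, solving the regularized problems with the
implicit function theorem, and passing to the limit. A Brezis--Kato
estimate controls the critical term in $\mathcal N'$. A blow-up analysis,
based on doubling estimates, a selection of good radii and elliptic
regularity, yields homogeneous limits along subsequences. Finally, a
Fourier expansion and a second appeal to the blow-up identify the exact
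order and show that the limit is unique. Related later work keeps much
of this scheme. The note \cite{FFT2}, on bounded angular coefficients,
uses both the Brezis--Kato estimate and the blow-up. Felli and Ferrero
\cite{FF} treat the borderline Hardy potential with a subcritical
nonlinearity by monotonicity and blow-up on a cylinder. Siclari
\cite{siclari} studies fractional powers of operators with cylindrical
potentials, again through regularized problems. We know of no proof of
the following theorem other than the original one.

\begin{Theorem}\label{t:main}
Assume \eqref{eq:a}, \eqref{eq:Lambda}, \eqref{H} and \eqref{F}. Let
$u$ be a weak solution to \eqref{eq:u} which is not identically zero in
the connected component of $\Omega$ containing $0$. Then
$\mathcal N(r)$ is defined for small $r>0$ and, for some integer
$k_0\geq1$,
\begin{equation}\label{eq:limN}
\gamma:=\lim_{r\to0^+}\mathcal N(r)
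=-\frac{N-2}2+\sqrt{\Big(\frac{N-2}2\Big)^2+\mu_{k_0}(a)} .
\end{equation}
Let $\psi_{j_0},\dots,\psi_{j_0+m-1}$ be any $L^2(\SN)$-orthonormal
basis of the eigenspace of $\mu_{k_0}(a)$. There are $\delta>0$ and
real numbers $\beta_i$, not all zero, such that
\begin{equation}\label{eq:conv}
\bigg\|\lambda^{-\gamma}u(\lambda x)-|x|^\gamma\sum_{i=j_0}^{j_0+m-1}
\beta_i\psi_i\Big(\frac x{|x|}\Big)\bigg\|_{H^1(B_1)}=O(\lambda^\delta)
\quad\text{as }\lambda\to0^+.
\end{equation}
Whenever $\overline{B_R}\subset\Omega$, these numbers are given by
\begin{multline}\label{eq:beta}
\beta_i=\int_{\SN}\bigg[R^{-\gamma}u(R\theta)\\
+\int_0^R\frac{h(s\theta)u(s\theta)+f(s\theta,u(s\theta))}{2\gamma+N-2}
\Big(s^{1-\gamma}-\frac{s^{\gamma+N-1}}{R^{2\gamma+N-2}}\Big)ds\bigg]
\psi_i(\theta)\,dS(\theta).
\end{multline}
\end{Theorem}

This is \cite[Theorem 1.1]{FFT}, with $O(\lambda^\delta)$ in place of
$o(1)$. We have spelled out what a nontrivial solution must mean when
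$\Omega$ is disconnected, since $\mathcal N$ is undefined if $u$
vanishes near $0$. Formula \eqref{eq:N} is the frequency as defined in
\cite[Section 5]{FFT}.

We keep the frequency function, but use it only to show that $u$ has a
finite order of vanishing. Two observations replace the remaining
machinery. The first is that, near the origin, $u$ is a local minimizer
of its energy. Radial reparametrizations leave $a(\theta)$ unchanged, so
the Pohozaev identity follows by differentiating one integral, with
$u$ merely in $H^1$. The second is that the elementary inequality
\eqref{eq:gap} below can be used twice. Applied to the solution, it
gives a power decay of the energy, which takes the place of the
Brezis--Kato estimate. Applied to the high angular modes, it shows that
they are negligible, which takes the place of the blow-up analysis. Only
finitely many ordinary differential equations are then left.

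The individual tools are known. The frequency is studied in
Emden--Fowler variables in \cite{FF}. Deriving Pohozaev identities from
domain variations is classical, see Wagner \cite{wagner} and, for $C^1$
solutions of a degenerate equation, Wei and Zhou \cite{WZ}. Energy decay
along a cylinder through a differential inequality is the method used by
Toupin \cite{toupin} for Saint-Venant's principle. Expansions in
exponential solutions, and lower bounds by logarithmic convexity, go
back to Agmon and Nirenberg \cite{AN1,AN2}; see also \cite{MP}. Two ideas
are taken from \cite{FFT} itself: recognizing a derivative in the
critical boundary term \cite[Lemma 5.6]{FFT}, and reading
\eqref{eq:beta} off the equation for a Fourier coefficient
\cite[Lemma 6.8]{FFT}.

No result of these papers is assumed. Besides textbook facts, we quote
only the classical unique continuation theorem from open sets. As in
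\cite[Lemma 5.2]{FFT}, it is applied away from $\widetilde\Sigma$, for
the sole purpose of excluding that $u$ is zero in a whole ball.

In Section \ref{s:hardy} we move the problem to a cylinder and collect
the inequalities we need. Section \ref{s:poho} proves the Pohozaev
identity, and Section \ref{s:freq} the convergence of the frequency.
Theorem \ref{t:main} is proved in Section \ref{s:sep}.

\medskip\noindent{\bf Notation.}
\begin{itemize}
\item[-] $\nu=\frac{N-2}2$, $B_r=\{|x|<r\}$ and
$\CC_t=(t,+\infty)\times\SN$. Integrals over $\SN$ and $\CC_t$ are taken
with respect to $dS$ and $dt\,dS$.
\item[-] $(\cdot,\cdot)$ and $\|\cdot\|$ are the scalar product and the
norm of $L^2(\SN)$.
\item[-] A function $w\in H^1(\CC_t)$ is also viewed as a locally
absolutely continuous curve $s\mapsto w(s)\in L^2(\SN)$, $s\geq t$, with
derivative $w'$.
\item[-] $C$ is a positive constant which may change from line to line.
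It may depend on the data and on $u$, but not on $t$.
\end{itemize}

\section{Hardy type inequalities on the cylinder}\label{s:hardy}

Let $b$ be the function \eqref{eq:a} with all coefficients equal to
$1$, so that $b\geq1$ and $|a|\leq Cb$. On $H^1(\SN)$ define the
quadratic forms
\[
q_0(\psi)=\int_{\SN}\big(|\nabla_{\SN}\psi|^2+\nu^2\psi^2\big),\qquad
q(\psi)=q_0(\psi)-\int_{\SN}a\psi^2 .
\]
The Emden--Fowler transform of a function $z$ is
$Tz(t,\theta)=e^{-\nu t}z(e^{-t}\theta)$. Let $r=e^{-t}$,
$z\in C_c^\infty(\overline{B_r}\setminus\{0\})$ and $w=Tz$. In the new
variables $|x|^{-2}z^2\,dx$ has density $w^2$, and $|\nabla z|^2\,dx$
has density $(w'+\nu w)^2+|\nabla_{\SN}w|^2$. Hence
\begin{equation}\label{eq:EF}
\begin{gathered}
\frac1r\int_{\partial B_r}z^2\,dS=\|w(t)\|^2,\\
\int_{B_r}|\nabla z|^2\,dx+\frac\nu r\int_{\partial B_r}z^2\,dS
=\int_t^\infty\big(\|w'\|^2+q_0(w)\big)\,ds .
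\end{gathered}
\end{equation}
Such functions $z$ are dense in $H^1(B_r)$ because $N\geq3$. Thus $T$ is
an isomorphism of $H^1(B_r)$ onto $H^1(\CC_t)$ and of $H^1_0(B_r)$ onto
$H^1_0(\CC_t)$, and \eqref{eq:EF} holds in $H^1(B_r)$.

\begin{Lemma}\label{l:sphere}
For all $\psi\in H^1(\SN)$,
\[
\int_{\SN}b\psi^2\leq Cq_0(\psi)\quad\text{and}\quad
(1-\Lambda(a))\,q_0(\psi)\leq q(\psi)\leq Cq_0(\psi).
\]
\end{Lemma}

\begin{pf}
Hardy's inequality in $\R^k$, applied in the variable $x_J$ or
$(x_{J_1}-x_{J_2})/\sqrt2$, gives $\Lambda(b)<+\infty$. Let $c$ be $a$
or $b$, let $\psi$ be smooth, and let $\chi\in C_c^\infty(\R)$ satisfy
$\int\chi^2=1$. Choosing $Tz=\chi(t)\psi(\theta)$ in the definition of
$\Lambda(c)$, we find
\[
\int_{\SN}c\psi^2\leq\Lambda(c)\Big(q_0(\psi)+\|\psi\|^2\int_\R(\chi')^2\Big).
\]
Dilating $\chi$ makes the last integral as small as we wish. The claims
follow by density and $|a|\leq Cb$.
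\end{pf}

Since $H^1(\SN)$ embeds compactly in $L^2(\SN)$, it follows that $L_a$
has an orthonormal basis of eigenfunctions. Fix any such basis
$\{\psi_i\}_{i\geq1}$. Then $q(\psi_i,\cdot)=\kappa_i^2(\psi_i,\cdot)$,
where
\[
\kappa_i=\sqrt{\nu^2+\mu_i(a)},\qquad
0<\kappa_1\leq\kappa_2\leq\cdots\to+\infty .
\]
By Lemma \ref{l:sphere}, the scalar product
\[
\langle w,z\rangle_t=\int_t^\infty\big((w',z')+q(w,z)\big)\,ds
\]
defines an equivalent norm $\|\cdot\|_t$ on $H^1(\CC_t)$. The same lemma
and the Sobolev and trace inequalities give
\begin{equation}\label{eq:HST}
\int_{\CC_t}bw^2+\Big(\int_{\CC_t}|w|^{2^*}\Big)^{2/2^*}+\|w(t)\|^2
\leq C\|w\|_t^2,
\end{equation}
where $C$ is independent of $t$ by translation invariance. If $n\geq0$
and $w(t)$ is orthogonal to $\psi_1,\dots,\psi_n$ for all $t$, then
$q(w)\geq\kappa_{n+1}^2\|w\|^2$, and so for a.e.\ $t$
\begin{equation}\label{eq:gap}
2\kappa_{n+1}\,|(w'(t),w(t))|\leq\|w'(t)\|^2+q(w(t))
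=-\frac d{dt}\|w\|_t^2 .
\end{equation}

From now on $u$ is as in Theorem \ref{t:main}. Fix any $R$ with
$\overline{B_R}\subset\Omega$, and put $t_0=-\log R$ and
$v=Tu\in H^1(\CC_{t_0})$. For $t\geq t_0$ let
\[
G(t,\theta,\xi)=\tfrac12e^{-2t}h(e^{-t}\theta)\xi^2
+e^{-Nt}F(e^{-t}\theta,e^{\nu t}\xi),\qquad g=\partial_\xi G,
\qquad G_t=\partial_tG .
\]
We write $G(v)$, $g(v)$, $G_t(v)$ for these functions evaluated at
$(t,\theta,v(t,\theta))$. Equation \eqref{eq:u} becomes
\begin{equation}\label{eq:v}
\langle v,\phi\rangle_{t_0}=\int_{\CC_{t_0}}g(v)\phi
\qquad\text{for all }\phi\in H^1_0(\CC_{t_0}).
\end{equation}
The size of the perturbation will be measured by
\[
W=e^{-\e t}b+|v|^{2^*-2},\qquad E(t)=\|v\|_t^2,\qquad
\eta(t)=e^{-\e t}+E(t)^{\frac2{N-2}} .
\]
Note that $\eta(t)$ decreases to $0$ as $t\to+\infty$.

\begin{Lemma}\label{l:pert}
For a.e.\ $(t,\theta)\in\CC_{t_0}$ and all $\xi\in\R$,
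\begin{align}
|G|+|G_t|+|g\xi|+|\partial_\xi g|\,\xi^2
&\leq C\big(e^{-\e t}b+|\xi|^{2^*-2}\big)\xi^2,\label{eq:G1}\\
|2G-g\xi|&\leq C\big(e^{-\e t}\xi^2+|\xi|^{2^*}\big).\label{eq:G2}
\end{align}
Moreover, for $t\geq t_0$ and $w\in H^1(\CC_t)$,
\begin{equation}\label{eq:W}
\int_{\CC_t}Ww^2\leq C\eta(t)\|w\|_t^2,\qquad
\int_{\CC_t}|g(v)w|\leq C\eta(t)\|v\|_t\|w\|_t .
\end{equation}
\end{Lemma}

\begin{pf}
Put $r=e^{-t}$, $x=r\theta$ and $s=r^{-\nu}\xi$, and evaluate $h$, $f$,
$F$ at $x$ and $s$. Then
\begin{gather*}
G=r^N(\tfrac12hs^2+F),\qquad g=r^{\nu+2}(hs+f),\qquad
\partial_\xi g=r^2(h+f_s'),\\
G_t=-r^N\big((h+\tfrac12\nabla h\cdot x)s^2+NF+\nabla_xF\cdot x-\nu fs\big),
\end{gather*}
and $2G-g\xi=r^N(2F-fs)$ does not contain $h$. We have
$r^Ns^2=r^2\xi^2\leq Cr^\e\xi^2$ and $r^N|s|^{2^*}=|\xi|^{2^*}$, while
\eqref{H} gives $r^2(|h|+|\nabla h\cdot x|)\leq Cr^\e b$. Together with
\eqref{F}, this proves \eqref{eq:G1} and \eqref{eq:G2}. The first
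inequality in \eqref{eq:W} follows from H\"older's inequality and
\eqref{eq:HST}. The second follows from the first by the Cauchy--Schwarz
inequality, since $|g(v)|\leq CW|v|$.
\end{pf}

\section{A Pohozaev-type identity}\label{s:poho}

We begin with Green's formula on a half-cylinder.

\begin{Lemma}\label{l:green}
If $w\in H^1(\CC_{t_0})$, then for a.e.\ $t>t_0$
\begin{equation}\label{eq:green}
\langle v,w\rangle_t-\int_{\CC_t}g(v)w=-(v'(t),w(t)).
\end{equation}
\end{Lemma}

\begin{pf}
Take $\phi=\zeta w$ in \eqref{eq:v}, where $\zeta$ is $0$ up to $t$, is
$1$ from $t+\sigma$ on, and is affine in between. Letting
$\sigma\to0^+$ gives \eqref{eq:green} at every Lebesgue point of
$(v',w)$.
\end{pf}

Far along the cylinder, $v$ is a local minimizer.

\begin{Lemma}\label{l:min}
There are $t_1\geq t_0$ and $\rho>0$ such that the functional
\[
I(w)=\frac12\|w\|_{t_1}^2-\int_{\CC_{t_1}}G(w)
\]
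satisfies $I(v+\phi)\geq I(v)$ for all $\phi\in H^1_0(\CC_{t_1})$ with
$\|\phi\|_{t_1}\leq\rho$.
\end{Lemma}

\begin{pf}
By Taylor's formula and \eqref{eq:G1},
\[
|G(v+\phi)-G(v)-g(v)\phi|\leq C\big(W\phi^2+|\phi|^{2^*}\big).
\]
The terms of $I(v+\phi)-I(v)$ which are linear in $\phi$ cancel by
\eqref{eq:v}. So \eqref{eq:W} and \eqref{eq:HST} yield
\[
I(v+\phi)-I(v)\geq
\Big(\frac12-C\eta(t_1)-C\|\phi\|_{t_1}^{2^*-2}\Big)\|\phi\|_{t_1}^2,
\]
with $C$ independent of $t_1$. Take $t_1$ large and $\rho$ small.
\end{pf}

\begin{Proposition}\label{p:poho}
For a.e.\ $t>t_1$,
\begin{equation}\label{eq:poho}
q(v(t))-\|v'(t)\|^2-2\int_{\SN}G(v)=2\int_{\CC_t}G_t(v).
\end{equation}
\end{Proposition}

\begin{pf}
Let $\zeta\in C_c^\infty(t_1,+\infty)$. For small $|\sigma|$ the map
$t\mapsto t+\sigma\zeta(t)$ is a diffeomorphism of $(t_1,+\infty)$, and
we define $v_\sigma$ by $v_\sigma(t+\sigma\zeta(t),\theta)=v(t,\theta)$.
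Then $v_\sigma-v\in H^1_0(\CC_{t_1})$. Also $v_\sigma\to v$ in
$H^1(\CC_{t_1})$ as $\sigma\to0$, because the linear maps
$w\mapsto w_\sigma$ are uniformly bounded and converge to the identity
on smooth functions. By Lemma \ref{l:min}, $I(v_\sigma)$ has a local
minimum at $\sigma=0$. A change of variable gives
\[
I(v_\sigma)=\int_{t_1}^\infty\bigg[\frac{\|v'\|^2}{2(1+\sigma\zeta')}
+(1+\sigma\zeta')\Big(\frac{q(v)}2
-\int_{\SN}G\big(t+\sigma\zeta,\theta,v(t,\theta)\big)\Big)\bigg]dt .
\]
Here $\sigma$ no longer appears in the argument of $v$. For
$\theta\notin\widetilde\Sigma$ the function $t\mapsto h(e^{-t}\theta)$
is locally Lipschitz, and $F$ is $C^1$. By \eqref{eq:G1}, the difference
quotients in $\sigma$ of $G(t+\sigma\zeta,\theta,v)$ are therefore
dominated by $CWv^2\in L^1(\CC_{t_1})$, and they converge a.e.\ to
$\zeta G_t(v)$. We may thus differentiate at $\sigma=0$ under the
integral sign. If $P(t)$ is the left-hand side of \eqref{eq:poho}, the
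result is
\[
\int_{t_1}^\infty\Big(\frac12\zeta'P-\zeta\int_{\SN}G_t(v)\Big)dt=0 .
\]
As $\zeta$ is arbitrary, $P(t)-2\int_{\CC_t}G_t(v)$ is a.e.\ equal to a
constant. The constant is zero, since $P\in L^1(t_1,+\infty)$ and
$\int_{\CC_t}G_t(v)\to0$ as $t\to+\infty$.
\end{pf}

\section{The Almgren type frequency function}\label{s:freq}

Consider the locally absolutely continuous functions
\[
H(t)=\|v(t)\|^2,\qquad D(t)=E(t)-\int_{\CC_t}g(v)v .
\]
By \eqref{eq:EF}, wherever $H(t)>0$,
\begin{equation}\label{eq:NDH}
\mathcal N(e^{-t})=\frac{D(t)}{H(t)}-\nu .
\end{equation}
Lemma \ref{l:green} with $w=v$ gives
\begin{equation}\label{eq:DH}
D=-(v',v)=-\tfrac12H'\quad\text{a.e.}
\end{equation}
By \eqref{eq:W} we have $|D-E|\leq C\eta E$, so there is $t_2\geq t_1$
such that
\begin{equation}\label{eq:DE}
\tfrac12E\leq D\leq2E\quad\text{on }[t_2,+\infty).
\end{equation}
The first application of \eqref{eq:gap} shows that $\eta$ decays
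exponentially, even when $f$ is critical.

\begin{Lemma}\label{l:decay}
Let $\delta_0=\min\{\e,\frac{2\kappa_1}{N-2}\}$. Then
$E(t)\leq Ce^{-\kappa_1t}$ and $\eta(t)\leq Ce^{-\delta_0t}$ for
$t\geq t_0$.
\end{Lemma}

\begin{pf}
By \eqref{eq:DE}, \eqref{eq:DH} and \eqref{eq:gap} with $n=0$, we have
$\kappa_1E\leq2\kappa_1|(v',v)|\leq-E'$ a.e.\ on $(t_2,+\infty)$.
Integration gives the first bound, and the second follows.
\end{pf}

\begin{Lemma}\label{l:pos}
The functions $E$, $D$ and $H$ are positive on $[t_2,+\infty)$.
\end{Lemma}

\begin{pf}
We use unique continuation in the following form \cite{JK}: if
$U\subset\R^N$ is open and connected, $V\in L^{N/2}_{\rm loc}(U)$, and
$z\in W^{2,2N/(N+2)}_{\rm loc}(U)$ satisfies $|\Delta z|\leq|Vz|$ and
vanishes on a nonempty open set, then $z\equiv0$.

Let $U$ be the component of $\Omega$ containing $0$, with
$\widetilde\Sigma$ removed. It is connected because $k\geq3$. By
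\eqref{H} and \eqref{F}, in $U$ we have $-\Delta u=Vu$ with
$V\in L^{N/2}_{\rm loc}(U)$. Thus
$\Delta u\in L^{2N/(N+2)}_{\rm loc}(U)$, and so
$u\in W^{2,2N/(N+2)}_{\rm loc}(U)$. If $E(t)=0$, then $u$ vanishes in
$B_{e^{-t}}$ and hence in $U$, contrary to our assumption. So $E>0$, and
$D>0$ by \eqref{eq:DE}. By \eqref{eq:DH} the nonnegative function $H$ is
strictly decreasing on $[t_2,+\infty)$, hence positive.
\end{pf}

\begin{Lemma}\label{l:limit}
The limit $\kappa=\lim_{t\to+\infty}D(t)/H(t)$ exists,
$\kappa_1\leq\kappa<+\infty$, and
\begin{equation}\label{eq:order}
E(t)=e^{-2\kappa t+o(t)}\quad\text{as }t\to+\infty .
\end{equation}
\end{Lemma}

\begin{pf}
Let $M(t)=\int_{\CC_t}|v|^{2^*}$, so that $-M'=\int_{\SN}|v|^{2^*}$. By
\eqref{eq:HST}, \eqref{eq:DE} and Lemma \ref{l:pos}, we have
$0<M^{2/2^*}\leq CD$ and $H\leq CD$ on $[t_2,+\infty)$. We differentiate
$D$, insert \eqref{eq:poho}, and apply Lemma \ref{l:pert}. For a.e.\
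$t>t_2$ this gives
\begin{align*}
D'&=-\|v'\|^2-q(v)+\int_{\SN}g(v)v\\
&=-2\|v'\|^2-\int_{\SN}\big(2G(v)-g(v)v\big)-2\int_{\CC_t}G_t(v)\\
&\leq-2\|v'\|^2+C\eta D+C(-M').
\end{align*}
By \eqref{eq:DH} we have $D^2\leq H\|v'\|^2$. Therefore
\[
\Big(\log\frac DH\Big)'=\frac{D'}D+\frac{2D}H
\leq C\eta+C\,\frac{-M'}{M^{2/2^*}} .
\]
Since $1-\frac2{2^*}=\frac2N$, the last quotient equals
$-\frac N2(M^{2/N})'$, and $\eta$ is integrable by Lemma \ref{l:decay}.
Hence, for a suitable constant $C_1$, the function
\[
\log\frac{D(t)}{H(t)}+C_1\Big(\int_t^\infty\eta\,ds+M(t)^{2/N}\Big)
\]
is nonincreasing. The term in parentheses tends to $0$, so $D/H$ has a
limit $\kappa\in[0,+\infty)$.

Now $(\log H)'=-2D/H\to-2\kappa$, so $H(t)=e^{-2\kappa t+o(t)}$. This
proves \eqref{eq:order}, because $H\leq CE$ and $E\leq2D\leq CH$ on
$[t_2,+\infty)$. Finally, \eqref{eq:gap} and \eqref{eq:DH} give
$-\kappa_1H'\leq-E'$. Integrating over $(t,+\infty)$ we get
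$\kappa_1H\leq E$, and $\kappa\geq\kappa_1$ follows from $D/E\to1$.
\end{pf}

\section{Separation of variables}\label{s:sep}

Let $n\geq1$ be the integer with $\kappa_n\leq\kappa<\kappa_{n+1}$, and
fix $\tau$ such that
\[
\kappa<\tau<\min\{\kappa_{n+1},\kappa+\delta_0/2\}.
\]
By Lemma \ref{l:decay} and \eqref{eq:order},
\begin{equation}\label{eq:gain}
\eta(t)E(t)\leq Ce^{-2\tau t}\quad\text{for }t\geq t_0 .
\end{equation}
We split $v$ as
\[
v=\sum_{i=1}^nv_i(t)\psi_i+w,\qquad v_i(t)=(v(t),\psi_i).
\]
All the summands belong to $H^1(\CC_{t_0})$, and they are mutually
orthogonal both in $L^2(\SN)$ and with respect to $q$. The second
application of \eqref{eq:gap} disposes of $w$.

\begin{Lemma}\label{l:high}
$\|w\|_t\leq Ce^{-\tau t}$ for $t\geq t_0$.
\end{Lemma}

\begin{pf}
Put $Y(t)=\|w\|_t^2$. By orthogonality, $\langle v,w\rangle_t=Y\leq E$
and $(v',w)=(w',w)$. Hence \eqref{eq:green}, \eqref{eq:gap},
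\eqref{eq:W} and \eqref{eq:gain} give, a.e.,
\[
Y=-(w',w)+\int_{\CC_t}g(v)w\leq-\frac{Y'}{2\kappa_{n+1}}+Ce^{-2\tau t}.
\]
Thus $(e^{2\kappa_{n+1}t}Y)'\leq Ce^{2(\kappa_{n+1}-\tau)t}$. As
$\tau<\kappa_{n+1}$, integration over $(t_0,t)$ proves the claim.
\end{pf}

For the remaining modes put $g_i(t)=\int_{\SN}g(v)\psi_i$.

\begin{Lemma}\label{l:low}
For $1\leq i\leq n$ and $t\geq t_0$, we have
$v_i(t)=\beta_ie^{-\kappa_it}-y_i(t)$, where
$|y_i(t)|+|y_i'(t)|\leq Ce^{-\tau t}$ and
\begin{equation}\label{eq:betacyl}
\beta_i=e^{\kappa_it_0}v_i(t_0)+\frac1{2\kappa_i}\int_{t_0}^\infty
\big(e^{\kappa_it}-e^{\kappa_i(2t_0-t)}\big)g_i(t)\,dt .
\end{equation}
\end{Lemma}

\begin{pf}
Apply \eqref{eq:W} to the function
$(s,\theta)\mapsto e^{t-s}\psi_i(\theta)$, whose norm $\|\cdot\|_t$ does
not depend on $t$. By \eqref{eq:gain} and the boundedness of $\eta$,
\[
\int_t^{t+1}\!\!\int_{\SN}|g(v)\psi_i|\leq C\eta(t)E(t)^{1/2}
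\leq Ce^{-\tau t}.
\]
Since $\kappa_i<\tau$, summing over consecutive unit intervals gives
\begin{equation}\label{eq:abs}
\int_t^\infty e^{\kappa_i(s-t)}\Big(\int_{\SN}|g(v)\psi_i|\Big)ds
\leq Ce^{-\tau t}.
\end{equation}
Consequently
\[
y_i(t)=\frac1{\kappa_i}\int_t^\infty\sinh\big(\kappa_i(s-t)\big)\,g_i(s)\,ds
\]
obeys the stated bounds, and it solves $y_i''-\kappa_i^2y_i=g_i$.
Testing \eqref{eq:v} with $\zeta(t)\psi_i(\theta)$,
$\zeta\in C_c^\infty(t_0,+\infty)$, shows that
$v_i''-\kappa_i^2v_i=-g_i$ in the sense of distributions. So $v_i+y_i$
is a square integrable solution of $y''=\kappa_i^2y$ on
$(t_0,+\infty)$, and it must equal $\beta_ie^{-\kappa_it}$ for some
$\beta_i\in\R$. Evaluating at $t_0$ gives \eqref{eq:betacyl}.
\end{pf}

It remains to compare this expansion with \eqref{eq:order}.

\medskip
\begin{pfn}{Theorem \ref{t:main}}
Let $\Psi(t,\theta)=\sum_{i=1}^n\beta_ie^{-\kappa_it}\psi_i(\theta)$.
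Lemmas \ref{l:high} and \ref{l:low} and a direct computation give
\begin{equation}\label{eq:exp}
\|v-\Psi\|_t\leq Ce^{-\tau t},\qquad
\|\Psi\|_t^2=\sum_{i=1}^n\kappa_i\beta_i^2e^{-2\kappa_it}.
\end{equation}
If all the $\beta_i$ were zero, we would have $E(t)\leq Ce^{-2\tau t}$,
which contradicts \eqref{eq:order}. Let $k_0$ be the least index with
$\beta_{k_0}\neq0$. By \eqref{eq:exp}, $E(t)$ is comparable to
$e^{-2\kappa_{k_0}t}$ for large $t$, and \eqref{eq:order} forces
$\kappa=\kappa_{k_0}$. In view of \eqref{eq:NDH} and Lemmas \ref{l:pos}
and \ref{l:limit}, this proves \eqref{eq:limN}, with
$\gamma=\kappa-\nu$. It also shows that only indices with
$\kappa_i=\kappa$, that is $j_0\leq i\leq j_0+m-1$, contribute to
$\Psi$.

Let $\lambda=e^{-t}$. The map $T$ sends the function inside the norm in
\eqref{eq:conv} to
\[
(s,\theta)\mapsto e^{\kappa t}(v-\Psi)(t+s,\theta),\qquad s>0 .
\]
The norm $\|\cdot\|_0$ of this function is
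$e^{\kappa t}\|v-\Psi\|_t\leq C\lambda^{\tau-\kappa}$. Since
$T:H^1(B_1)\to H^1(\CC_0)$ is an isomorphism, \eqref{eq:conv} holds with
$\delta=\tau-\kappa$.

Finally, let $\kappa_i=\kappa=\gamma+\nu$ and substitute $s=e^{-t}$ in
\eqref{eq:betacyl}. We have $2\kappa=2\gamma+N-2$ and
\[
e^{\kappa t_0}v(t_0,\theta)=R^{-\gamma}u(R\theta),\qquad
g(v)=s^{\nu+2}\big(h(s\theta)u(s\theta)+f(s\theta,u(s\theta))\big),
\]
while
\[
s^{\nu+1}\big(e^{\kappa t}-e^{\kappa(2t_0-t)}\big)
=s^{1-\gamma}-\frac{s^{\gamma+N-1}}{R^{2\gamma+N-2}} .
\]
The double integral converges absolutely by \eqref{eq:abs}, so Fubini's
theorem turns \eqref{eq:betacyl} into \eqref{eq:beta}. The radius $R$
was arbitrary and the $\beta_i$ are determined by \eqref{eq:conv}.
Hence \eqref{eq:beta} holds for every $R$ with
$\overline{B_R}\subset\Omega$.
\end{pfn}

\begin{thebibliography}{99}

\bibitem{AN1} S. Agmon, L. Nirenberg, {\it Properties of solutions of
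ordinary differential equations in Banach space}, Comm. Pure Appl. Math.
16 (1963), 121--239.

\bibitem{AN2} S. Agmon, L. Nirenberg, {\it Lower bounds and uniqueness
theorems for solutions of differential equations in a Hilbert space},
Comm. Pure Appl. Math. 20 (1967), 207--229.

\bibitem{almgren} F. J. Almgren, Jr., {\it $Q$ valued functions
minimizing Dirichlet's integral and the regularity of area minimizing
rectifiable currents up to codimension two}, Bull. Amer. Math. Soc. 8
(1983), no. 2, 327--328.

\bibitem{FF} V. Felli, A. Ferrero, {\it On semilinear elliptic equations
with borderline Hardy potentials}, arXiv:1209.4852.

\bibitem{FFT1} V. Felli, A. Ferrero, S. Terracini, {\it Asymptotic
behavior of solutions to Schr\"odinger equations near an isolated
singularity of the electromagnetic potential}, J. Eur. Math. Soc. 13
(2011), no. 1, 119--174.

\bibitem{FFT} V. Felli, A. Ferrero, S. Terracini, {\it On the behavior
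at collisions of solutions to Schr\"odinger equations with many-particle
and cylindrical potentials}, Discrete Contin. Dyn. Syst. 32 (2012),
no. 11, 3895--3956; arXiv:1004.3949.

\bibitem{FFT2} V. Felli, A. Ferrero, S. Terracini, {\it A note on local
asymptotics of solutions to singular elliptic equations via monotonicity
methods}, arXiv:1007.4434.

\bibitem{GL} N. Garofalo, F.-H. Lin, {\it Monotonicity properties of
variational integrals, $A_p$ weights and unique continuation}, Indiana
Univ. Math. J. 35 (1986), no. 2, 245--268.

\bibitem{JK} D. Jerison, C. E. Kenig, {\it Unique continuation and
absence of positive eigenvalues for Schr\"odinger operators}, Ann. of
Math. (2) 121 (1985), no. 3, 463--494.

\bibitem{MP} V. G. Maz'ya, B. A. Plamenevskii, {\it On the asymptotic
behavior of solutions of differential equations in Hilbert space},
Math. USSR-Izv. 6 (1972), no. 5, 1067--1116.

\bibitem{siclari} G. Siclari, {\it On the fractional powers of a
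Schr\"odinger operator with a Hardy-type potential}, arXiv:2302.08259.

\bibitem{toupin} R. A. Toupin, {\it Saint-Venant's principle}, Arch.
Rational Mech. Anal. 18 (1965), 83--96.

\bibitem{wagner} A. Wagner, {\it Pohozaev's identity from a variational
viewpoint}, J. Math. Anal. Appl. 266 (2002), 149--159.

\bibitem{WZ} Y. Wei, X. Zhou, {\it Pohozaev identities for weak
solutions of Grushin type $p$-sub-Laplacian equation via domain
variations}, arXiv:2507.19913.

\end{thebibliography}
\end{document}
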